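\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bo}{\bar\omega}
\newcommand{\tom}{\tilde\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\begin{document}
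\title{Stability of Kelvin waves on polynomial time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kelvin waves are the $m$-fold symmetric rotating vortex patches that bifurcate from the disc. Choi and Jeong showed that a symmetric and localized patch perturbation of $L^1$ size $\delta$ follows such a wave for a long time, which in their proof is at most of order $|\log\delta|$. For waves close to the disc, we prove that the $L^1$ distance to the wave is at most $C(1+t)\delta^{1/2}$ for all $t\ge0$. This holds for every bounded perturbation, with no assumption on its symmetry, support or sign, and the estimate is sharp when the data are measured in a natural weighted way. For nonnegative, symmetric and compactly supported data we prove stability up to times of order $\delta^{-1}|\log\delta|^{-5}$, which is optimal except for the logarithm. Both results also hold for all Kirchhoff ellipses of aspect ratio less than $3$. The proofs use a localized energy that is almost conserved, and the fact that vorticity crosses non-resonant streamlines very slowly.
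\end{abstract}

\tableofcontents

\section{Introduction}
A basic question about a coherent vortex is how long it survives a small disturbance. We study this question for rotating patch solutions of the planar Euler equations
\begin{equation}\label{eq:Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\cK*\omega,\qquad \cK(x)=\frac{x^\perp}{2\pi|x|^2}.
\end{equation}
For an integer $m\ge2$ and small $\beta>0$, the Kelvin wave $\omega^{m,\beta}=\mathbf 1_{A^{m,\beta}}$ is an $m$-fold symmetric patch with boundary $r=1+\beta\cos(m\theta)+O(\beta^2)$. It rotates rigidly with some angular velocity $\Omega^{m,\beta}$. That is, if $\mathsf R_\alpha$ is the rotation by $\alpha$ and $\omega_\alpha=\omega\circ\mathsf R_{-\alpha}$, then $\omega^{m,\beta}_{\Omega^{m,\beta}t}$ solves \eqref{eq:Euler}. For $m=2$ these are Kirchhoff's ellipses. For $m\geq3$ they were constructed by Burbea \cite{Bu} and by Hmidi, Mateu and Verdera \cite{HMV}, and Hassainia, Masmoudi and Wheeler \cite{HMW} showed that they form an analytic curve. Our normalization, given in \S\ref{subsec:Kelvin}, agrees with that of \cite{CJ} after a dilation and a change of parameter.

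The main theorem of Choi and Jeong \cite[Theorem 1.1]{CJ} states that, for small $\beta$ and any $\varepsilon,T>0$, there is $\delta>0$ such that
\begin{equation}\label{eq:CJ}
\nrm{\omega_0-\omega^{m,\beta}}_{L^1}\le\delta\quad\Longrightarrow\quad\sup_{t\in[0,T]}\nrm{\omega(t)-\omega^{m,\beta}_{\Omega^{m,\beta}t}}_{L^1}\le\varepsilon .
\end{equation}
There the initial datum $\omega_0$ has to be a patch, $m$-fold symmetric, and supported in a ball $B_{r'}$ slightly larger than the unit disc. The proof applies Gronwall's inequality to particle trajectories, so it needs $\delta\lesssim e^{-cT}$. We obtain the following improvements.

\medskip
\textit{General perturbations} (Theorem \ref{thm:A}). All three hypotheses can be dropped, and $\delta\sim\varepsilon^2(1+T)^{-2}$ suffices.

\medskip
\textit{Symmetric perturbations} (Theorem \ref{thm:B}). In a class containing that of \cite{CJ}, and for fixed $\varepsilon$, it suffices that $\delta\sim(T\log^5T)^{-1}$, while $\delta\lesssim T^{-1}$ is necessary.

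\subsection{Main results}
We write $A=A^{m,\beta}$, $\Gamma=\partial A$, $\bo=\mathbf 1_A$ and $\Omega=\Omega^{m,\beta}$. The size of a perturbation is measured by
\begin{equation}\label{eq:Q}
Q[\omega]=\int_{\R^2}d(x)\,|\omega-\bo|\,dx+\int_{\R^2}\dist\big(\omega(x),[0,1]\big)\,dx,\qquad d(x)=\min\{1,\dist(x,\Gamma)\}.
\end{equation}
We always have $Q[\omega]\le2\nrm{\omega-\bo}_{L^1}$. For a patch that differs from $A$ only within distance $\eta$ of $\Gamma$, we have $Q[\omega]\le C\eta^2$.

\begin{theorem}[Stability]\label{thm:A}
For each $m\ge2$ there is $\beta_1>0$ with the following property. Given $\beta\in(0,\beta_1]$ and $M\ge1$, there is $C=C(m,\beta,M)$ such that for every $\omega_0\in L^1\cap L^\infty(\R^2)$ with $\nrm{\omega_0}_{L^\infty}\le M$ and $Q_0:=Q[\omega_0]\le1$, the solution of \eqref{eq:Euler} satisfies
\begin{equation}\label{eq:A}
\nrm{\omega(t)-\bo_{\Omega t}}_{L^1}\le C(1+t)\,Q_0^{1/2}\qquad\text{for all }t\ge0 .
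\end{equation}
Moreover, $\inf_\alpha\nrm{\omega(t)-\bo_\alpha}_{L^1}\le CQ_0^{1/2}$ for $0\le t\le C^{-1}Q_0^{-1/2}$.
\end{theorem}

No moment of $\omega_0$ is assumed finite, so the energy and the angular impulse need not be defined. For $L^1$ perturbations of size $\delta$, the theorem is effective up to times of order $\delta^{-1/2}$. With symmetry we can nearly square this time.

\begin{theorem}[Refined stability]\label{thm:B}
Let $m,\beta,M$ be as above and let $R>1$. There are $C,\delta_0>0$, depending on $m,\beta,M,R$, such that the following holds for $0<\delta\le\delta_0$. If $\omega_0$ is $m$-fold symmetric and
\[
0\le\omega_0\le M,\qquad\supp\omega_0\subset \overline{B_R},\qquad\nrm{\omega_0-\bo}_{L^1}\le\delta,
\]
then for $0\le t\le C^{-1}\delta^{-1}|\log\delta|^{-5}$ we have
\begin{equation}\label{eq:B}
\nrm{\omega(t)-\bo_{\Omega t}}_{L^1}\le C(\delta^{1/2}+\delta t),\qquad\inf_\alpha\nrm{\omega(t)-\bo_\alpha}_{L^1}\le C\delta^{1/2},\qquad\supp\omega(t)\subset B_C .
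\end{equation}
The ball $B_C$ can be replaced by $B_{\bar r}$ for any given $\bar r>R$, if $\beta$ is small in terms of $m,R,\bar r$ and the constants are allowed to depend on $\bar r$.
\end{theorem}

The last assertion verifies, on this time interval, the confinement that is assumed in the conditional orbital stability theorem of \cite{Wan,CJ}. The next statement shows that the growth rates in \eqref{eq:A} and \eqref{eq:B} are attained.

\begin{proposition}[Optimality]\label{prop:opt}
Let $\beta\in(0,\beta_1]$. There are $c,C>0$ such that for small $\eta>0$ the datum $\omega_0=\omega^{m,\beta+\eta}$ satisfies $\nrm{\omega_0-\bo}_{L^1}\le C\eta$, $Q[\omega_0]\le C\eta^2$, and
\[
\nrm{\omega(t)-\bo_{\Omega t}}_{L^1}\ge c\,\eta t\qquad\text{for }C\le t\le c/\eta .
\]
\end{proposition}

\begin{remark}
Let $\varepsilon$ be small and $T$ large. For the data of Theorem \ref{thm:B}, with $\overline A\subset B_R$, the best $\delta$ in \eqref{eq:CJ} therefore satisfies
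\[
c\min\Big\{\varepsilon^2,\ \frac\varepsilon T,\ \frac1{T\log^5T}\Big\}\le\delta(\varepsilon,T)\le C\,\frac\varepsilon T .
\]
This optimality concerns the distance to the rotating wave itself. We do not decide whether the distance to its orbit stays small for all time, nor whether the logarithm can be removed.
\end{remark}

As an application we get a quantitative form of the filamentation theorem of \cite{CJ}, valid for every nearby patch that has an arm.

\begin{corollary}[Filamentation]\label{cor:fil}
Let $1<r_1<r_2<\sqrt{m/(m-1)}$ and let $\beta>0$ be sufficiently small. There is $c>0$ with the following property. Let $A_0$ be a smooth bounded open set with $|A_0\triangle A|\le\delta\le c$, and suppose that one component of $\partial A_0$ meets both circles $|x|=r_1$ and $|x|=r_2$. Then the solution $\mathbf 1_{A(t)}$ with datum $\mathbf 1_{A_0}$ satisfies
\[
\mathrm{perim}(A(t))\ge ct-\mathrm{perim}(A_0)\qquad\text{for }0\le t\le c\,\delta^{-1/2}.
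\]
\end{corollary}

\subsection{Previous works on rotating patches and confinement}
The disc is stable for all time because it is a global extremizer of conserved quantities; see Wan--Pulvirenti \cite{WP}, Sideris--Vega \cite{SV} and Brownfield \cite{Br}. Near the disc, examples of perimeter growth for all time are known \cite{DEJ,Br}. Non-circular rotating patches are only local extremizers. Tang \cite{Ta} treated ellipses of aspect ratio less than $3$, and Wan \cite{Wan} and Choi--Jeong \cite{CJ} treated Kelvin waves under symmetric perturbations. These orbital stability theorems hold as long as the support of the solution stays in a certain ball, and an example in \cite{Ta} shows that the energy alone cannot remove this condition. General confinement results do not supply it either. The best bound for the radius of the support of nonnegative vorticity is $O(t^{1/4})$, due to Cao, Fan and Wang \cite{CFW} after \cite{Ma,ISG}, and the diameter of a patch can grow by an arbitrarily large factor \cite{FGL}. To our knowledge, \eqref{eq:CJ} is the best unconditional result available for Kelvin waves.

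Linear stability was studied by Love \cite{Lo} for ellipses, and by Burbea--Landau \cite{BL} and Wan \cite{Wan} for Kelvin waves. Ellipses of aspect ratio greater than $3$ are nonlinearly unstable \cite{GHS}. We do not claim linear stability as new, but we prove the precise form of it that we need. For the Burgers--Hilbert model of a patch boundary, Castro, C\'ordoba and Zheng \cite{CCZ} used the spectral stability of small traveling waves to extend the lifespan of smooth perturbations, and an unstable wave of large amplitude was found in \cite{CGP}.

Several of our tools are borrowed. The operator $\cL$ below is, up to sign, the second variation used in \cite{Ta,Wan,CJ}. Weights vanishing on the boundary of the patch appear in \cite{WP,SV}. The use of symmetrization and of nested cutoffs to bound the flux of vorticity goes back to Marchioro and Pulvirenti \cite{MP,Ma}. Modulation of the angle and first-order averaging are classical. What we add is the localized energy, the approximate linear evolution of boundary moments of rough solutions, and the construction of barriers from non-resonant streamlines.

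\subsection*{Organization of the paper}
Section \ref{sec:pre} recalls standard facts and expands the Kelvin waves to second order. Theorem \ref{thm:A} is proved in \S\ref{sec:stab}, and the remaining results in \S\ref{sec:ref}. Each of these two sections opens with an outline. The Appendix treats Kirchhoff ellipses.

\section{Preliminaries}\label{sec:pre}
\subsection{The Euler equations in the plane}
We write $x^\perp=(-x_2,x_1)$, $\partial_\theta=x^\perp\cdot\nabla$ and $u_f=\cK*f$. For compactly supported $f$ we put $Gf=-\frac1{2\pi}\log|\cdot|*f$, so that $u_f=-\nabla^\perp Gf$. By Yudovich's theorem \cite{Yu}, a datum in $L^1\cap L^\infty$ generates a unique global solution. It is continuous in time with values in $L^1$ and is transported by an area-preserving flow. If the support is compact, then $\int|x|^2\omega$ and $\int\omega\,G\omega$ are conserved. We shall use the standard inequality
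\begin{equation}\label{eq:interp}
\int\frac{|f(y)|}{|x-y|}\,dy\le C\nrm f_{L^1}^{1/2}\nrm f_{L^\infty}^{1/2}
\end{equation}
and the identity
\begin{equation}\label{eq:sym}
\int f\,u_f\cdot\nabla\varphi\,dx=\frac12\iint\big(\nabla\varphi(x)-\nabla\varphi(y)\big)\cdot\cK(x-y)\,f(x)f(y)\,dx\,dy,
\end{equation}
whose kernel is bounded by $C\nrm{\nabla^2\varphi}_{L^\infty}$.

On $\T=\R/2\pi\mathbb Z$ we write $e_n=e^{ins}$, $D=-i\partial_s$ and $\brk{p,q}=\int_\T p\,\overline q\,ds$. The closed span in $L^2(\T)$ of $\{e_n:n\equiv k \bmod m\}$ is denoted by $X_k$.

\subsection{Kelvin waves}\label{subsec:Kelvin}
We identify $\R^2$ with $\mathbb C$ and take the following facts from \cite[Theorem 1.1 and Section 3]{HMW}. The curve $\Gamma$ is real analytic. It is parametrized by $z(s)=\Phi(e^{is})$, where the exterior conformal map has the form
\[
\Phi(w)=w+\beta w^{1-m}+\sum_{n\ge2}b_n(\beta)\,w^{1-nm},\qquad b_n(\beta)\in\R .
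\]
The map $\beta\mapsto(z,\Omega)\in C^3(\T)\times\R$ is analytic near $0$, with $z=e_1+\beta e_{1-m}+O(\beta^2)$ and $\Omega=\frac{m-1}{2m}+O(\beta)$.

Let $\psi=G\bo+\frac\Omega2|x|^2+\text{const}$ be the relative stream function that vanishes on $\Gamma$. The velocity in the rotating frame, $\bar v=-\nabla^\perp\psi$, is Lipschitz. Since $-\Delta\psi=1-2\Omega>0$ in $A$, we have $\psi>0$ in $A$, and $\nabla\psi\neq0$ on $\Gamma$ by Hopf's lemma. Hence
\[
\bar v(z(s))=a(s)z'(s),\qquad a=|\nabla\psi(z)|/|z'|>0 .
\]
We define
\[
Sq(x)=-\frac1{2\pi}\int_\T\log|x-z(s)|\,q(s)\,ds,\qquad Kq=(Sq)\circ z,\qquad\cL=a-K,\qquad\rho=\tfrac12|z|^2 .
\]
The operator $\cL$ is real and symmetric, and it commutes with $s\mapsto-s$ and $s\mapsto s+2\pi/m$. We have $K=K_0+K_1$, where $K_0e_0=0$, $K_0e_n=e_n/(2|n|)$ for $n\ne0$, and $K_1$ has the real analytic kernel $\frac1{2\pi}\mathrm{Re}\,\mathcal G(e^{is},e^{is'})$ with
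\[
\mathcal G(w,w')=-\log\frac{\Phi(w)-\Phi(w')}{w-w'}=\sum_{j,l\ge1}c_{jl}\,w^{-j}w'^{-l}.
\]
Thus $K$ gains one derivative, and $K_1e_l=\frac12\sum_jc_{jl}e_{-j}$ for $l\ge1$.

\begin{lemma}\label{lem:exp}
We have
\begin{equation}\label{eq:id}
\cL z'=-i\Omega z,\qquad\cL\rho'=0 .
\end{equation}
In particular $a$ is real analytic. As $\beta\to0$,
\begin{equation}\label{eq:exp}
z=e_1+\beta e_{1-m}+O(\beta^3),\quad a=\frac1{2m}-\frac{m-1}4\beta^2+O(\beta^3),\quad\Omega=\frac{m-1}{2m}-\frac{m-1}4\beta^2+O(\beta^3).
\end{equation}
Up to an operator of norm $O(\beta^3)$ on $L^2$, $K$ is given by $Ke_0=0$ and, for $n\neq0$,
\begin{equation}\label{eq:K}
Ke_n=\frac{e_n}{2|n|}+\frac\beta2\,\mathbf 1_{|n|<m}\,e_{n-m\sgn n}+\frac{\beta^2}4\big(m-1-\big||n|-m\big|\big)_+\,e_{n-2m\sgn n}.
\end{equation}
\end{lemma}
\begin{proof}
As measures on $\Gamma$, $\nabla\bo=iz'\,ds$ and $\partial_\theta\bo=\rho'\,ds$. On $\Gamma$ we also have $\nabla\psi=iaz'$ and $\partial_\theta\psi=a\rho'$. So \eqref{eq:id} follows by restricting $\nabla\psi=G\nabla\bo+\Omega x$ and $\partial_\theta\psi=G\partial_\theta\bo$ to $\Gamma$. The first identity reads
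\begin{equation}\label{eq:a}
a\,Dz=KDz-\Omega z .
\end{equation}
It shows that $a$ is analytic in $s$, and analytic in $\beta$ with values in $C(\T)$.

Let $P=\sum_{j=1}^{m-1}w^{-j}w'^{-(m-j)}$. Then $\mathcal G=\beta P+O(\beta^2)$ uniformly, which gives \eqref{eq:K} to first order. The coefficient of $1/w'$ in $\mathcal G$ is $\Phi(w)-w$, so $Ke_1=z/2$ exactly. Write $z=e_1+\beta e_{1-m}+\beta^2z_2+O(\beta^3)$ with $z_2=\sum_{n\ge2}\gamma_ne_{1-nm}$. Since $K_0Dz_2=-z_2/2$, we find
\[
KDz=\tfrac12\big(1-(m-1)\beta^2\big)e_1+O(\beta^3).
\]
Let $a_j$ and $\Omega_j$ be the coefficients of $\beta^j$ in $a$ and $\Omega$. Comparing powers of $\beta$ in \eqref{eq:a} gives $a_0=\frac1{2m}$, $a_1=-\Omega_1$, and
\[
a_2=-\frac{m-1}2-\Omega_2-m\Omega_1e_{-m}+\frac12\sum_{n\ge2}(n-1)\gamma_ne_{-nm}.
\]
A real function without positive frequencies is constant. Hence $\Omega_1=0$, $z_2=0$ and $a_2=-\frac{m-1}2-\Omega_2$. It follows that $\mathcal G=\beta P+\frac12\beta^2P^2+O(\beta^3)$, which is \eqref{eq:K}.

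Finally, $\cL\sin ms=\beta^2(a_2+\frac{m-1}4)\sin ms+O(\beta^3)$. By \eqref{eq:id} this function is orthogonal to $\rho'=-m\beta\sin ms+O(\beta^3)$. Therefore $a_2=\Omega_2=-\frac{m-1}4$.
\end{proof}

\section{Stability under general perturbations}\label{sec:stab}
From now on constants may depend on $m,\beta,M$, except that those in expressions $O(\beta^j)$ depend only on $m$.

\subsection{Outline of the proof of Theorem \ref{thm:A}}\label{subsec:out}
The conserved functional used in \cite{Ta,Wan,CJ} fails to be coercive for two reasons. The function $\psi$ becomes positive again far from $A$, and without symmetry $\cL$ is negative on the modes $0<|n|<m$. We deal with the first by truncating $\psi$, and with the second by adding the squared amplitudes of finitely many linear oscillations. The resulting functional is comparable to $Q$. It is not conserved, but its derivative is $O(Q^{3/2})$.

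Given a $C^1$ function $\vartheta(t)$ with $\vartheta(0)=0$, to be chosen in \S\ref{subsec:pfA}, we set
\[
\tom(t,x)=\omega(t,\mathsf R_{\Omega t+\vartheta(t)}x),\qquad f=\tom-\bo,\qquad Q=Q[\tom(t)] .
\]
Then
\begin{equation}\label{eq:frame}
\partial_t\tom+v\cdot\nabla\tom=0,\qquad v=\bar v+u_f-\dot\vartheta\,x^\perp .
\end{equation}
The second integral in \eqref{eq:Q} is constant in time. We denote it by $Q_{\rm ex}$.

Near $\Gamma$ we use coordinates $(s,\xi)$. Here $z(s)$ is the nearest point of $\Gamma$, and $\xi$ is the signed distance, positive outside $A$, reparametrized along each normal so that $dx=ds\,d\xi$. In these coordinates $\psi=-a(s)\xi+O(\xi^2)$. Fix a smooth cutoff $\zeta_0(\xi)$ that is supported in the coordinate range and equals $1$ near $0$. For a function $p$ on $\T$ we define its extension and its \emph{boundary moment} by
\[
Ep=\zeta_0(\xi)p(s),\qquad\ell[p]=\int f\,Ep\,dx .
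\]

\begin{lemma}\label{lem:el}
If $Q\le1$, then:
\begin{enumerate}
\item[(a)] $\nrm f_{L^1}\le CQ^{1/2}$;
\item[(b)] $|\int f\varphi\,dx-\ell[\varphi\circ z]|\le CQ\nrm\varphi_{W^{1,\infty}}$ for every bounded Lipschitz function $\varphi$;
\item[(c)] $\int|f(y)|\,|x-y|^{-1}dy\le C_rQ^{1/2}$ whenever $d(x)\ge r>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0<r\le1$ we have $\int_{d<r}|f|\le Cr$ and $\int_{d\ge r}|f|\le Q/r$. Taking $r=Q^{1/2}$ gives (a). For (b), note that $|\varphi-E(\varphi\circ z)|\le C\nrm\varphi_{W^{1,\infty}}d$. For (c), use (a) on $\{d<r/2\}$ and \eqref{eq:interp} on the complement.
\end{proof}

The first key statement says that the moments obey the linearized contour dynamics up to an error $O(Q)$, although $\tom$ need not have a contour.

\begin{proposition}\label{prop:mom}
If $Q\le1$ and $p\in C^\infty(\T)$, then
\[
\Big|\frac d{dt}\ell[p]-\ell[\cL p']-\dot\vartheta\,\brk{p,\rho'}\Big|\le C\big(Q+|\dot\vartheta|Q^{1/2}\big)\nrm p_{C^2}.
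\]
\end{proposition}

The second collects the spectral information.

\begin{proposition}\label{prop:spec}
For small $\beta>0$ there are a finite set $\cP\subset C^\infty(\T)$ containing $1$ and $\rho$, and a real smooth function $p_0\in X_0$, with the following properties.
\begin{enumerate}
\item[(i)] Each $p\in\cP$ satisfies $\brk{p,\rho'}=0$ and $\cL p'=i\lambda p$ for some $\lambda\in\R$. The elements of $\cP\setminus\{1,\rho\}$ are orthogonal to $X_0$.
\item[(ii)] $\cL p_0'\in\spn\{1,\rho\}$ and $\brk{p_0,\rho'}=1$.
\item[(iii)] With $\cP_0=\cP\cup\{p_0\}$, every real $q\in L^2(\T)$ satisfies $\brk{\cL q,q}\ge c\nrm q_{L^2}^2-C\sum_{p\in\cP_0}|\brk{p,q}|^2$.
\end{enumerate}
\end{proposition}

To state the third, fix a small $\tau_0>0$ and let $V\subset B_2$ be the outer collar of $\Gamma$ on which $-2\tau_0\le\psi\le0$. Let $F$ be smooth and nondecreasing, with $F(r)=r$ for $r\ge-\tau_0$ and $F$ constant for $r\le-3\tau_0/2$. Put $\chi=F(\psi)$ on $A\cup V$, and extend $\chi$ by that constant. Then $\chi=\psi$ on the neighborhood $U=A\cup\{x\in V:\psi>-\tau_0\}$ of $\overline A$, and
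\begin{equation}\label{eq:chi}
\bar v\cdot\nabla\chi=0,\qquad c\,d\le|\chi|\le C\,d,\qquad\chi>0\text{ in }A,\qquad\chi<0\text{ outside }\overline A .
\end{equation}
Fix $\zeta\in C_c^\infty(B_4)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_3$. The \emph{localized energy} is
\[
\cE=-\int\chi f\,dx-\frac12\int\zeta f\,G(\zeta f)\,dx .
\]

\begin{proposition}\label{prop:en}
There are $Q_*\in(0,1]$ and $C_*>0$ such that, as long as $Q\le Q_*$,
\begin{equation}\label{eq:coer}
cQ\le\cF:=\cE+C_*\Big(Q_{\rm ex}+\sum_{p\in\cP_0}|\ell[p]|^2\Big)\le CQ .
\end{equation}
Moreover, $\cE$ is locally Lipschitz in time, and for almost every such time
\begin{equation}\label{eq:dE}
|\dot\cE|\le C\big(Q^{3/2}+|\dot\vartheta|Q\big).
\end{equation}
\end{proposition}

We first deduce the theorem. The three propositions are proved in \S\S\ref{subsec:mom}--\ref{subsec:spec}.

\subsection{Proof of stability}\label{subsec:pfA}
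\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:el}(a), $\nrm{\omega(t)-\bo_\alpha}_{L^1}\le\nrm{\omega_0}_{L^1}+|A|\le C$ for all $t$ and $\alpha$. So it is enough to consider small $Q_0>0$ and $t\le cQ_0^{-1/2}$.

The function $\Psi(t,\alpha)=\int\omega(t,x)\,Ep_0(\mathsf R_{-\Omega t-\alpha}x)\,dx$ is $C^1$. At $\alpha=\vartheta(t)$ we have
\[
\partial_\alpha\Psi=-\int\tom\,\partial_\theta Ep_0\,dx=\brk{p_0,\rho'}+O(\nrm f_{L^1})=1+O(Q^{1/2}).
\]
After decreasing $Q_*$, the implicit function theorem gives a $C^1$ function $\vartheta$ with $\vartheta(0)=0$ and
\begin{equation}\label{eq:mod}
\ell[p_0](t)=\ell[p_0](0).
\end{equation}
Proposition \ref{prop:mom} with $p=p_0$ and Proposition \ref{prop:spec}(ii) yield
\begin{equation}\label{eq:theta}
|\dot\vartheta|\le C\big(|\ell[1]|+|\ell[\rho]|+Q\big)\le CQ^{1/2}.
\end{equation}
Hence $\vartheta$ can be continued as long as the continuous function $Q$ stays below $Q_*$.

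For $p\in\cP$, Propositions \ref{prop:mom} and \ref{prop:spec}(i) give $\frac d{dt}\ell[p]=i\lambda\ell[p]+O(Q)$ with $\lambda$ real. Thus $\frac d{dt}|\ell[p]|^2=O(Q^{3/2})$. Together with \eqref{eq:coer}--\eqref{eq:theta}, this gives $|\dot\cF|\le C\cF^{3/2}$. Therefore $\cF(t)\le2\cF(0)$ for $t\le cQ_0^{-1/2}$, and $Q$ does not reach $Q_*$ in that time. We conclude that
\begin{equation}\label{eq:concl}
Q\le CQ_0,\qquad|\dot\vartheta|\le CQ_0^{1/2}\qquad\text{for }0\le t\le cQ_0^{-1/2}.
\end{equation}
Both claims follow, because $\nrm{\omega(t)-\bo_{\Omega t+\vartheta}}_{L^1}=\nrm f_{L^1}\le CQ^{1/2}$ and $\nrm{\bo_\vartheta-\bo}_{L^1}\le C|\vartheta|$.
\end{proof}

\subsection{Evolution of the boundary moments}\label{subsec:mom}
\begin{proof}[Proof of Proposition \ref{prop:mom}]
By \eqref{eq:frame}, $\frac d{dt}\ell[p]=\int(\bo+f)\,v\cdot\nabla Ep\,dx$. The divergence theorem gives
\[
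\int_A\bar v\cdot\nabla Ep=0,\qquad-\int_A\partial_\theta Ep=\brk{p,\rho'},\qquad\int_Au_f\cdot\nabla Ep=-\int f\,Sp'\,dx .
\]
For compactly supported $f$, both sides of the last identity equal $\int_\T p\,\partial_s(Gf\circ z)\,ds$. The general case follows by approximation, since $p'$ has mean zero and so $Sp'$ is bounded. Thus
\[
\frac d{dt}\ell[p]=\int f\,\big(\bar v\cdot\nabla Ep-Sp'\big)+\dot\vartheta\,\brk{p,\rho'}+\int f\,u_f\cdot\nabla Ep-\dot\vartheta\int f\,\partial_\theta Ep .
\]
A single layer potential with $C^1$ density on a smooth curve is Lipschitz. Hence $\bar v\cdot\nabla Ep-Sp'$ has $W^{1,\infty}$ norm at most $C\nrm p_{C^2}$. Its trace on $\Gamma$ is $ap'-Kp'=\cL p'$. By Lemma \ref{lem:el}(b), the first term is $\ell[\cL p']+O(Q\nrm p_{C^2})$. By \eqref{eq:sym}, the third term is $O(\nrm f_{L^1}^2\nrm p_{C^2})$. The last is $O(|\dot\vartheta|\nrm f_{L^1}\nrm p_{C^1})$. Lemma \ref{lem:el}(a) finishes the proof.
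\end{proof}

\subsection{The localized energy}
\begin{proof}[Proof of Proposition \ref{prop:en}]
\underline{Step 1: Projection to the boundary.} Let $f^\circ=\min\{1,\max\{0,\tom\}\}-\bo$. Then $|f^\circ|\le|f|$ and $\nrm{f-f^\circ}_{L^1}=Q_{\rm ex}$. The values of $f^\circ$ lie in $[-1,0]$ on $A$ and in $[0,1]$ outside. With $J=\int|\chi||f^\circ|$, we get from \eqref{eq:chi}
\begin{equation}\label{eq:J}
-\int\chi f\ge J-CQ_{\rm ex},\qquad J\ge cQ-CQ_{\rm ex}.
\end{equation}
Let $\eta>0$ be small; the constants below do not depend on it. Put
\[
f_1=f^\circ\mathbf 1_{|\xi|<\eta},\qquad q_\pm(s)=\int_{\pm\xi>0}|f_1|\,d\xi,\qquad q=q_+-q_-=\int f_1\,d\xi .
\]
Then $\nrm{f-f_1}_{L^1}\le CQ/\eta$, and so $|\ell[p]-\brk{p,q}|\le CQ/\eta$ for $p\in\cP_0$. Since $|f_1|\le1$,
\[
\int|\xi||f_1|\,d\xi\ge\tfrac12(q_+^2+q_-^2)\ge\tfrac12q^2 .
\]
As $|\chi|\ge(1-C\eta)a|\xi|$ for $|\xi|<\eta$, it follows that
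\begin{equation}\label{eq:bath}
\nrm{q_++q_-}_{L^2}^2\le CQ,\qquad J_1:=J-\tfrac12\brk{aq,q}\ge-C\eta Q .
\end{equation}

\noindent\underline{Step 2: The quadratic term.} Let $x,x'$ have coordinates $(s,\xi),(s',\xi')$ with $|\xi|,|\xi'|<\eta$. Both $|x-x'|$ and $|z(s)-z(s')|$ are at least $c|s-s'|$, and they differ by at most $C\eta$. So their logarithms differ by at most $\log(1+C\eta/|s-s'|)$, whose integral in $s$ is $O(\eta|\log\eta|)$. Young's inequality and \eqref{eq:bath} give $|\int f_1Gf_1-\brk{Kq,q}|\le C\eta|\log\eta|Q$. On $B_4$ we also have $|G(\zeta f+f_1)|\le C\nrm f_{L^2}\le CQ^{1/4}$. Therefore
\begin{equation}\label{eq:quad}
\Big|\int\zeta f\,G(\zeta f)-\brk{Kq,q}\Big|\le C\eta|\log\eta|\,Q+C\eta^{-1}Q^{5/4}.
\end{equation}

\noindent\underline{Step 3: Coercivity.} By \eqref{eq:J}, \eqref{eq:quad} and Proposition \ref{prop:spec}(iii),
\[
\cE+CQ_{\rm ex}+C\sum_{p\in\cP_0}|\ell[p]|^2\ge J_1+c\nrm q_{L^2}^2-C\big(\eta|\log\eta|+\eta^{-1}Q^{1/4}+\eta^{-2}Q\big)Q .
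\]
For a small $c'\in(0,1)$ we have $J_1+c\nrm q_{L^2}^2\ge c'J+(1-c')J_1\ge c'J-C\eta Q$. We now use \eqref{eq:J}, fix $\eta$ small, and then take $Q_*$ small. This gives the lower bound in \eqref{eq:coer}. The upper bound follows from \eqref{eq:chi}, \eqref{eq:bath}, \eqref{eq:quad} and Lemma \ref{lem:el}(a).

\medskip
\noindent\underline{Step 4: The time derivative.} By \eqref{eq:frame}, $\zeta f$ is locally Lipschitz in time with values in $H^{-1}$. The form $\int g_1Gg_2$ is bounded on elements of $H^{-1}$ supported in $B_4$. Also, $\chi$ is constant outside $B_2$ and $\int f$ is conserved. So $\cE$ is locally Lipschitz, and
\[
-\dot\cE=\int\tom\,v\cdot\nabla\varphi\,dx,\qquad\varphi=\chi+\zeta h,\qquad h=G(\zeta f).
\]
The field $\nabla\varphi$ is bounded and supported in $B_4$. We split $v=(\bar v+u_{\zeta f})+u_{(1-\zeta)f}-\dot\vartheta x^\perp$ and treat the three parts in turn, using $\int_{U^c}|\tom|\le CQ$.

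On $U$ we have $\bar v+u_{\zeta f}=-\nabla^\perp\varphi$, so the first part contributes nothing there. On $B_4\setminus U$, Lemma \ref{lem:el}(c) gives $|h|+|\nabla h|\le CQ^{1/2}$. Since $\bar v\cdot\nabla\chi=0$, on this set
\[
(\bar v+u_{\zeta f})\cdot\nabla\varphi=\bar v\cdot\nabla(\zeta h)+u_{\zeta f}\cdot\nabla\varphi=O(Q^{1/2}).
\]
The first part thus contributes $O(Q^{3/2})$.

The field $u_2=u_{(1-\zeta)f}$ is $O(Q)$ on $U$, and $O(Q^{1/2})$ everywhere by \eqref{eq:interp}. Its contribution from $U^c$ is $O(Q^{3/2})$. Its contribution from $U$ is
\[
\int_Au_2\cdot\nabla\psi+\int_Au_2\cdot\nabla h+\int_Uf\,u_2\cdot\nabla\varphi .
\]
The first integral vanishes because $\psi=0$ on $\Gamma$. The other two are $O(Q\nrm f_{L^1})=O(Q^{3/2})$, since $\nrm{\nabla h}_{L^1(A)}\le C\nrm f_{L^1}$.

Finally, $\partial_\theta\varphi=\partial_\theta G(\zeta\tom)$ on $U$, so that
\[
\int\tom\,\partial_\theta\varphi=\int\zeta\tom\,\partial_\theta G(\zeta\tom)+O(Q).
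\]
The integral on the right vanishes, by \eqref{eq:sym} with the test function $|x|^2/2$. This proves \eqref{eq:dE}.
\end{proof}

\subsection{Spectral analysis}\label{subsec:spec}
\begin{proof}[Proof of Proposition \ref{prop:spec}]
Let $\cT=\cL D$, with domain $H^1(\T)$. It preserves each $X_k$, and $\cL p'=i\lambda p$ is the same as $\cT p=\lambda p$. Eigenfunctions are smooth, because $a>0$ and $K$ gains a derivative. The family $\cT=\cT_0+\beta\cT_1+\beta^2\cT_2+\cdots$ is analytic with values in the bounded operators $H^1\to L^2$, and $\cT_0e_n=(\frac n{2m}-\frac12\sgn n)e_n$. So the perturbation theory of \cite[II.2 and VII.1--2]{Ka} applies.

\medskip
\noindent\underline{Step 1: Splitting of the double eigenvalues.} Fix $1\le k\le m-1$ and let $j=m-k$. On $X_k$, the number $\lambda_0=\frac k{2m}$ is an isolated double eigenvalue of $\cT_0$, with eigenfunctions $e_{m+k}$ and $e_{-j}$. Let $\Pi$ be the orthogonal projection onto their span. By Lemma \ref{lem:exp},
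\[
\cT_1e_{m+k}=0,\qquad\cT_1e_{-j}=\tfrac j2e_k,\qquad\cT_1e_k=-\tfrac k2e_{-j},\qquad(\lambda_0-\cT_0)e_k=\tfrac12e_k,
\]
\[
\cT_2e_{m+k}=-\tfrac{m+k}4\big((m-1)e_{m+k}+(j-1)e_{-j}\big),\qquad\cT_2e_{-j}=\tfrac j4\big((j-1)e_{m+k}+(m-1)e_{-j}\big).
\]
In particular $\Pi\cT_1\Pi=0$. The two eigenvalues of $\cT|_{X_k}$ near $\lambda_0$ are therefore $\lambda_0+\beta^2\mu_\pm+o(\beta^2)$, where $\mu_\pm$ are the eigenvalues of
\[
\Pi\cT_2\Pi+\Pi\cT_1(\lambda_0-\cT_0)^{-1}\cT_1\Pi=\frac14\begin{pmatrix}-(m-1)(m+k)&j(j-1)\\-(m+k)(j-1)&(m-1)j-2jk\end{pmatrix}.
\]
Using $m(m-1)-jk=m(j-1)+k^2$ and $j(m+k)=m^2-k^2$, we compute
\[
4(\mu_+-\mu_-)^2=\big(m(j-1)+k^2\big)^2-(m^2-k^2)(j-1)^2=k^2\big(k^2+2m(j-1)+(j-1)^2\big)>0 .
\]
So for small $\beta>0$ the two eigenvalues have different real parts. The operator $\cT$ commutes with the antilinear map $p(s)\mapsto\overline{p(-s)}$, which preserves $X_k$. The pair of eigenvalues is thus invariant under complex conjugation, and both must be real.

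Let $p_k^\pm\in X_k$ be the eigenfunctions, and set $\cP=\{1,\rho\}\cup\{p_k^\pm:1\le k\le m-1\}$. Property (i) follows from \eqref{eq:id} and $\rho'\in X_0$.

\medskip
\noindent\underline{Step 2: Coercivity.} Let $q$ be real and orthogonal to $\cP$ and to $\rho'$. The spectral projection onto $\spn\{p_k^+,p_k^-\}$ is $\Pi+O(\beta)$, so this span contains $e_{m+k}+O(\beta)$ and $e_{k-m}+O(\beta)$. Also, $\spn\{1,\rho,\rho'\}$ contains $e_m+O(\beta)$ by \eqref{eq:exp}. Since $q$ is real, $\brk{e_n,q}=O(\beta)\nrm q_{L^2}$ for all $|n|<2m$. As $\cL=\frac1{2m}-K_0+O(\beta)$, we obtain for small $\beta$
\begin{equation}\label{eq:pos}
\brk{\cL q,q}\ge\Big(\frac1{2m}-\frac1{4m}-O(\beta)\Big)\nrm q_{L^2}^2\ge\frac1{8m}\nrm q_{L^2}^2 .
\end{equation}

\noindent\underline{Step 3: The function $p_0$.} Let $Z$ be the space of real even functions in $X_0$, and let $Z_0\subset Z$ be the orthogonal complement of $1$ and $\rho$. Then $\cL Z\subset Z$, and \eqref{eq:pos} holds on $Z_0$ because $\rho'$ is odd. Pick $q_0\in Z$ with $\brk{q_0,1}=0$ and $\brk{q_0,\rho}=-1$. By the Lax--Milgram lemma, we may add an element of $Z_0$ to $q_0$ so that $\cL q_0\perp Z_0$. Then $\cL q_0\in\spn\{1,\rho\}$, which also shows that $q_0$ is smooth. Its primitive $p_0$ of mean zero satisfies (ii).

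\medskip
\noindent\underline{Step 4: Conclusion.} Let $q$ be real and orthogonal to $\cP_0$. Write $q=\tilde q+\alpha\rho'$ with $\tilde q\perp\rho'$. Then \eqref{eq:pos} applies to $\tilde q$, and $\alpha=-\brk{p_0,\tilde q}$. Since $\cL\rho'=0$, we get $\brk{\cL q,q}=\brk{\cL\tilde q,\tilde q}\ge c\nrm q_{L^2}^2$. A general real $q$ differs from one orthogonal to $\cP_0$ by a function of norm at most $C\sum_{p\in\cP_0}|\brk{p,q}|$. Since $\cL$ is bounded, (iii) follows.
\end{proof}

\section{Refined stability and filamentation}\label{sec:ref}
\subsection{Outline of the proof of Theorem \ref{thm:B}}
For symmetric data, the exact conservation laws bound $Q$ by $\delta$ plus the mass that has left $U$ (\S\ref{subsec:esc}). It remains to control the flux of vorticity across the closed streamlines around $A$. The transversal velocity there is $O(\delta^{1/2})$, which by itself only gives the time $\delta^{-1/2}$. It has two sources.

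The first is the oscillation of the core. Up to $O(\delta)$, this is a sum of $O(|\log\delta|)$ normal modes (\S\ref{subsec:modes}). We find a band of streamlines, of width comparable to $|\log\delta|^{-2}$, that avoids the resonances with these modes, and there we remove the oscillation by a change of variable (\S\ref{subsec:ring}). The second source is the vorticity outside the core. Since it is nonnegative, its effect is controlled by \eqref{eq:sym}.

Until the end of \S\ref{subsec:pfB}, $\omega_0$ is as in Theorem \ref{thm:B}, $\vartheta$ is given by \eqref{eq:mod}, and $L=|\log\delta|$. The solution remains $m$-fold symmetric, so
\begin{equation}\label{eq:van}
\ell[p]=0\qquad\text{for }p\perp X_0 .
\end{equation}

\subsection{Energy and escaped mass}\label{subsec:esc}
\begin{lemma}\label{lem:esc}
Let $R'\ge\max\{R,4\}$. There are $C_0\ge1$ and $Q_{**}\in(0,Q_*)$, depending on $R'$, such that at any time when $\supp\tom\subset \overline{B_{R'}}$ and $Q\le Q_{**}$,
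\begin{equation}\label{eq:small}
|\ell[1]|+|\ell[\rho]|+|\ell[p_0]|+|\dot\vartheta|\le C_0(\delta+Q),\qquad Q\le C_0\Big(\delta+\int_{U^c}\tom\,dx\Big).
\end{equation}
\end{lemma}
\begin{proof}
The integrals $\int f$ and $\int|x|^2f$ are conserved, hence $O(\delta)$. The first bound follows from Lemma \ref{lem:el}(b), \eqref{eq:mod} and \eqref{eq:theta}.

Up to a constant, $H=\int\psi f+\frac12\int fGf$ is a linear combination of the energy, angular impulse and mass of $\tom$. So $H$ is conserved, and $H=O(\delta)$. We have
\[
\Big|\int fGf-\int\zeta f\,G(\zeta f)\Big|\le C\nrm{(1-\zeta)f}_{L^1}\nrm f_{L^2}\le CQ^{5/4},
\]
and hence $\cE=-H+\int_{U^c}(\psi-\chi)\tom+O(Q^{5/4})$. We insert this in \eqref{eq:coer} and use \eqref{eq:van}, the first bound, and $Q_{\rm ex}\le\delta$. The result is $cQ\le C(\delta+\int_{U^c}\tom+Q^{5/4})$, and the last term can be absorbed.
\end{proof}

In the next two subsections we work on an interval $[0,T]$ under the bootstrap hypothesis
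\begin{equation}\label{eq:boot}
\supp\tom(t)\subset\overline{B_{R'}},\qquad Q(t)\le4C_0\delta ,
\end{equation}
with $\delta$ small. Constants may now depend on $R'$.

\subsection{Normal modes}\label{subsec:modes}
For $\tau\geq0$ let $\nrm p_\tau^2=\sum_ne^{2\tau|n|}|\hat p(n)|^2$.

\begin{lemma}\label{lem:modes}
There are real numbers $\lambda_n$ and smooth functions $q_n\in X_0$, $n\ge1$, depending only on the wave, such that for $\lambda\geq1$ and small $\tau>0$
\begin{equation}\label{eq:modes}
\#\{n:|\lambda_n|\le\lambda\}\le C\lambda,\qquad|\brk{p,q_n}|\le C_\tau e^{-c_\tau|\lambda_n|}\nrm p_\tau .
\end{equation}
Under \eqref{eq:boot}, the amplitudes $y_n(t)=\ell[\cL q_n]$ satisfy
\begin{equation}\label{eq:amp}
|y_n|\le C\delta^{1/2}(1+|\lambda_n|)^3,\qquad|\dot y_n-i\lambda_ny_n|\le C\delta(1+|\lambda_n|)^3,
\end{equation}
and for every $p\in L^2(\T)$
\begin{equation}\label{eq:dec}
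\ell[p]=\sum_n\brk{p,q_n}\,y_n+O(\delta\nrm p_{L^2}).
\end{equation}
\end{lemma}
\begin{proof}
Let $\cN=\spn\{1,\rho,p_0\}$, and let $Y$ be its orthogonal complement in $X_0$. By Proposition \ref{prop:spec}, applied to real and imaginary parts, $(q,\tilde q)_\cL=\brk{\cL q,\tilde q}$ is an inner product on $Y$ equivalent to that of $L^2$. Moreover $\cT\cN\subset\cN$ and $\cT^2\cN=0$. So $\cT^*=D\cL$ maps $Y\cap H^1$ into $Y$, and it is symmetric for $(\cdot,\cdot)_\cL$.

The operator $\cT^*$ is a bounded perturbation of the self-adjoint operator $a^{1/2}Da^{1/2}$. Hence $\cT^*\pm i\gamma:X_0\cap H^1\to X_0$ is invertible for large $\gamma$. The inverse preserves $Y$, because $(\cT\mp i\gamma)\cN=\cN$. Thus $\cT^*$ is self-adjoint on $(Y,(\cdot,\cdot)_\cL)$ with compact resolvent. Let $(q_n)$ be an orthonormal basis of this space with $\cT^*q_n=\lambda_nq_n$.

From $aDq=\cT^*q-(Da)q+DKq$ we get $\nrm{q_n}_{H^3}\le C(1+|\lambda_n|)^3$. We also get $\nrm{Dq}_{L^2}\le C\lambda\nrm q_{L^2}$ on $\spn\{q_n:|\lambda_n|\le\lambda\}$. The projection onto the Fourier modes of order at most $C\lambda$ is therefore injective on this span, which gives the counting bound.

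Since $a$ and the kernel of $K_1$ are analytic, $\cL$ is bounded for $\nrm\cdot_\tau$, uniformly in small $\tau\geq0$. So $\nrm{\cT p}_{\tau'}\le C(\tau-\tau')^{-1}\nrm p_\tau$ for $0\le\tau'<\tau$. Iterating in $j$ equal steps, we find
\[
|\lambda_n|^j|\brk{p,q_n}|=|\brk{\cT^jp,q_n}|\le C(Cj/\tau)^j\nrm p_\tau .
\]
The choice $j=\lfloor\tau|\lambda_n|/(eC)\rfloor$ completes \eqref{eq:modes}.

Next, $\cT(\cL q_n)=\lambda_n\cL q_n$ and $\nrm{\cL q_n}_{C^2}\le C(1+|\lambda_n|)^3$. So \eqref{eq:amp} follows from Lemma \ref{lem:el}(a), Proposition \ref{prop:mom} and \eqref{eq:small}.

By \eqref{eq:van}, it suffices to prove \eqref{eq:dec} for $p\in X_0$. The Riesz theorem gives $q\in Y$ with $(q,\cdot)_\cL=\brk{p,\cdot}$ on $Y$ and $\nrm q_{L^2}\le C\nrm p_{L^2}$. Then $q=\sum_n\brk{p,q_n}q_n$ and $p-\cL q\in\cN$. By \eqref{eq:small}, $\ell[p-\cL q]=O(\delta\nrm p_{L^2})$. Since $\ell$ is continuous on $L^2(\T)$, \eqref{eq:dec} follows.
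\end{proof}

\subsection{Non-resonant streamlines}\label{subsec:ring}
By a \emph{ring} we mean a compact annular region $\cR\subset\R^2\setminus\overline A$, foliated by regular closed level curves of $\psi$ that surround $\overline A$, on which the frequency $\nu=2\pi/(\text{period of }\bar v)$ satisfies $d\nu/d\psi\ne0$. Recall that $\psi$ is analytic off $\Gamma$. Let $\phi$ be $\nu$ times the travel time from a fixed analytic transversal. Then $(\nu,\phi)\in[\nu_-,\nu_+]\times\T$ are analytic coordinates on $\cR$, and
\[
\bar v\cdot\nabla=\nu\,\partial_\phi .
\]
We call the two components of $\R^2\setminus\cR$ the inside and the outside of $\cR$.

\begin{lemma}\label{lem:ring}
The set $U$ contains a ring, and so does the complement of any ball. Given $1<r_1<r_2$, the annulus $\{r_1<|x|<r_2\}$ contains a ring if $\beta$ is small enough.
\end{lemma}
\begin{proof}
Along a family of regular closed level curves outside $\overline A$, the period is an analytic function of $\psi$. If it is not constant, then every open subfamily contains a ring.

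Flowing $\Gamma$ along $-\nabla\psi/|\nabla\psi|^2$ gives a maximal family of regular closed curves $\Gamma_\tau\subset\{\psi=-\tau\}$, $0<\tau<\tau_*$. They lie in the compact set $\{\psi\le0\}$. Hence $\tau_*<\infty$, and by maximality $\inf_\tau\min_{\Gamma_\tau}|\bar v|=0$. A trajectory with initial speed $\epsilon$ has speed at most $\epsilon e^{Ct}$ at time $t$, and each $\Gamma_\tau$ surrounds $A$. So the period is unbounded along this family. This gives a ring in $U$.

For large $r=|x|$ we have $\partial_r\psi>0$, so the high level sets of $\psi$ are polar graphs. The angular velocity on them is $-\Omega+|A|/(2\pi r^2)+O(r^{-3})$. The period thus exceeds $2\pi/\Omega$ and tends to this value at infinity, so it is not constant.

Finally, as $\beta\to0$, $\psi$ converges in $C^1_{\rm loc}$ to a radial function $\psi_0$ with
\begin{equation}\label{eq:psi0}
-\frac{\psi_0'(r)}r=\frac1{2r^2}-\frac{m-1}{2m}\qquad(r>1).
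\end{equation}
Take a closed subinterval of $(r_1,r_2)$ on which this does not vanish. For small $\beta$ the corresponding level curves of $\psi$ are polar graphs. Their frequencies converge to the absolute value of \eqref{eq:psi0}, which is not constant.
\end{proof}

Fix a ring $\cR$; constants may depend on it. Let $W$ be a neighborhood of $\overline A$ whose closure lies in the inside of $\cR$. Put $f_{\rm in}=f\mathbf 1_W$ and $f_{\rm out}=\tom\mathbf 1_{W^c}$, and let $u_{\rm in}$, $u_{\rm out}$ be the velocities they induce. By \eqref{eq:boot},
\begin{equation}\label{eq:io}
f_{\rm out}\ge0,\qquad\nrm{f_{\rm out}}_{L^1}\le C\delta,\qquad|u_{\rm in}|\le C\delta^{1/2}\ \text{ on }\cR .
\end{equation}

\begin{lemma}\label{lem:nf}
Assume \eqref{eq:boot}. There are $\gamma>0$ independent of $\delta$, a band $\cR_*=\{|\nu-\nu_*|\le7\sigma\}\subset\cR$ with $\sigma=\gamma L^{-2}$, and a real function $\tilde\nu$ on $[0,T]\times\cR_*$, which is $C^1$ in $t$ and smooth in $x$, such that
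\[
\nrm{\tilde\nu(t)-\nu}_{C^2(\cR_*)}\le C\delta^{1/2},\qquad\big|(\partial_t+v\cdot\nabla)\tilde\nu-u_{\rm out}\cdot\nabla\tilde\nu\big|\le C\delta .
\]
\end{lemma}
\begin{proof}
\underline{Step 1: The transversal velocity.} For $x\in\cR$ and $x'\in W$ let $\kappa(x,x')=\nabla\nu(x)\cdot\cK(x-x')$. We apply Lemma \ref{lem:el}(b) to $\kappa(x,\cdot)$, multiplied by a cutoff supported in $W$ and equal to $1$ near $\overline A$. This gives
\[
u_{\rm in}\cdot\nabla\nu(x)=\ell\big[\kappa(x,z(\cdot))\big]+O(\delta).
\]
The function $\kappa(x,z(s))$ is analytic in $(\nu,\phi,s)\in[\nu_-,\nu_+]\times\T^2$. Its mean in $\phi$ vanishes, because
\[
\kappa(x,x')=\frac1{2\pi}\frac{d\nu}{d\psi}\,\bar v\cdot\nabla_x\log|x-x'|=\frac\nu{2\pi}\frac{d\nu}{d\psi}\,\partial_\phi\log|x-x'| .
\]
Thus $\kappa(x,z(s))=\sum_{l\ne0}\kappa_l(\nu,s)e^{il\phi}$, where $\nrm{\partial_\nu^j\kappa_l(\nu,\cdot)}_\tau\le Ce^{-c|l|}$ for $j\le2$ and some $\tau>0$. Set $\kappa_{nl}(\nu)=\brk{\kappa_l(\nu,\cdot),q_n}$ and $h_{nl}=1+|\lambda_n|+|l|$. By \eqref{eq:modes},
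\begin{equation}\label{eq:kap}
\nrm{\kappa_{nl}}_{C^2}\le Ce^{-ch_{nl}},\qquad\#\{(n,l):h_{nl}\le\lambda\}\le C\lambda^2 .
\end{equation}
Let $\mathcal I=\{(n,l):l\ne0,\ h_{nl}\le C_1L\}$, with $C_1$ a large constant. Then \eqref{eq:amp}, \eqref{eq:dec} and \eqref{eq:kap} give
\begin{equation}\label{eq:tr}
u_{\rm in}\cdot\nabla\nu=\mathrm{Re}\sum_{(n,l)\in\mathcal I}\kappa_{nl}(\nu)e^{il\phi}y_n(t)+O(\delta).
\end{equation}

\noindent\underline{Step 2: Choice of the band.} For each $(n,l)\in\mathcal I$, remove the interval with center $-\lambda_n/l$ and radius $\gamma(h_{nl}^{-3}+7L^{-2})$. By \eqref{eq:kap}, the total length removed is at most $C\gamma$, uniformly in $\delta$. For small $\gamma$, some point $\nu_*$ of the middle third of $[\nu_-,\nu_+]$ remains. Then
\[
|\lambda_n+l\nu|\ge\gamma h_{nl}^{-3}\qquad\text{for }(n,l)\in\mathcal I,\quad|\nu-\nu_*|\le7\sigma .
\]

\noindent\underline{Step 3: The corrector.} On $\cR_*$ define
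\[
\tilde\nu=\nu-\mathrm{Re}\sum_{(n,l)\in\mathcal I}\frac{\kappa_{nl}(\nu)\,e^{il\phi}\,y_n(t)}{i(\lambda_n+l\nu)} .
\]
The exponential decay in \eqref{eq:kap} absorbs every power of $h_{nl}$. Hence \eqref{eq:amp} gives the $C^2$ bound, with a constant independent of $L$. In the same way, \eqref{eq:amp} and \eqref{eq:tr} give $(\partial_t+\nu\partial_\phi)\tilde\nu=-u_{\rm in}\cdot\nabla\nu+O(\delta)$. Therefore
\[
(\partial_t+v\cdot\nabla)\tilde\nu-u_{\rm out}\cdot\nabla\tilde\nu=u_{\rm in}\cdot\nabla(\tilde\nu-\nu)-\dot\vartheta\,\partial_\theta\tilde\nu+O(\delta),
\]
which is $O(\delta)$ by \eqref{eq:io} and \eqref{eq:small}.
\end{proof}

\begin{proposition}[Rings are barriers]\label{prop:bar}
For each ring $\cR$ there is $c_1>0$ such that the following holds for small $\delta$. Assume \eqref{eq:boot} on $[0,T]$, where $T\le c_1\delta^{-1}L^{-5}$. Then for $t\in[0,T]$:
\begin{enumerate}
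\item[(a)] the integral of $\tom(t)$ over the outside of $\cR$ is at most $2\delta$;
\item[(b)] if $\supp\omega_0$ lies in the inside of $\cR$, then $\tom(t)$ vanishes on the outside of $\cR$.
\end{enumerate}
\end{proposition}
\begin{proof}
On $\cR_*$ let $I=\pm(\tilde\nu-\nu_*)/\sigma$, with the sign for which $\pm\nu$ increases outward. Extend $I$ by $-7$ on the inner side of $\cR_*$ and by $7$ on the outer side. Since $\delta^{1/2}\ll\sigma$, we have $|I|>6$ near $\partial\cR_*$.

Let $\Xi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For integers $N\ge1$ and $-1\le j\le N$ put
\[
\varphi_j=\Xi(NI-j),\qquad\mu_j(t)=\int\varphi_j\,\tom\,dx=\int\varphi_jf_{\rm out}\,dx\le C\delta .
\]
Each $\varphi_j$ is smooth in $x$ on the whole plane, and $|\nabla^2\varphi_j|\le CN^2\sigma^{-2}$. For $j\ge0$, its derivatives are supported where $\varphi_{j-1}=1$. By Lemma \ref{lem:nf},
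\[
\dot\mu_j=\int\tom\,(\partial_t+v\cdot\nabla)\varphi_j=\int f_{\rm out}\,u_{\rm out}\cdot\nabla\varphi_j+O(N\sigma^{-1}\delta\,\mu_{j-1}).
\]
We apply \eqref{eq:sym} to the last integral. The kernel vanishes unless one of the two points lies in $\{\varphi_{j-1}=1\}$. Since $f_{\rm out}$ is nonnegative with mass $O(\delta)$, we obtain
\begin{equation}\label{eq:mu}
|\dot\mu_j|\le CN^2L^4\delta\,\mu_{j-1},\qquad0\le j\le N .
\end{equation}

For (a), take $N=1$. Since $\varphi_0$ vanishes on $A$, we have $\mu_0(0)\le\delta$. Hence $\mu_0(t)\le\delta+CL^4\delta^2T\le2\delta$.

For (b), take $N=\lceil L\rceil$. Now $\mu_j(0)=0$ for all $j$. Iterating \eqref{eq:mu} and using $N!\ge(N/e)^N$, we get
\[
\mu_N(t)\le C\delta\,\frac{(CN^2L^4\delta t)^N}{N!}\le C\delta\,(CeNL^4\delta T)^N\le C\delta e^{-N}\le C\delta^2
\]
if $c_1$ is small. So the mass in $\{I\ge2\}$ is $O(\delta^2)$. A point with $3\le I\le5$ has distance at least $c\sigma$ from $\{I<2\}$. At such a point \eqref{eq:interp} and \eqref{eq:io} give $|u_{\rm out}|\le C\delta/\sigma+C\delta$, and Lemma \ref{lem:nf} gives $|(\partial_t+v\cdot\nabla)I|\le C\delta L^4$. A trajectory therefore needs time at least $c\delta^{-1}L^{-4}>T$ to pass from $I=3$ to $I=5$. Trajectories from $\supp\omega_0$ start at $I=-7$, so they do not reach the outside of $\cR$.
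\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{subsec:pfB}
\begin{proof}
By Lemma \ref{lem:ring} we may choose rings $\cR_1\subset U$ and $\cR_2\subset\{|x|>R\}$. Then $U^c$ lies in the outside of $\cR_1$, and $\supp\omega_0$ lies in the inside of $\cR_2$. Fix $R'\ge4$ with $\cR_2\subset B_{R'-1}$, and take $C_0$ from Lemma \ref{lem:esc}. Let $c_1$ be the smaller of the constants that Proposition \ref{prop:bar} gives for the two rings. Finally, take $\delta_0$ small.

Since $Q(0)\le2\delta$, \eqref{eq:boot} holds for a short time. Suppose that it holds on $[0,T]$ with $T\le T_\delta:=c_1\delta^{-1}L^{-5}$. Proposition \ref{prop:bar}(a) for $\cR_1$ and Lemma \ref{lem:esc} give $Q\le3C_0\delta$. Proposition \ref{prop:bar}(b) for $\cR_2$ gives $\supp\tom\subset B_{R'-1}$. Both bounds are strictly better than \eqref{eq:boot}. As $Q$ is continuous and the fluid velocity is bounded, $\vartheta$ exists and \eqref{eq:boot} holds on all of $[0,T_\delta]$.

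On this interval $\nrm f_{L^1}\le C\delta^{1/2}$, and $|\vartheta(t)|\le C\delta t$ by \eqref{eq:small}. This proves \eqref{eq:B}. For the last assertion of the theorem, choose $\cR_2$ in $\{R<|x|<\bar r\}$.
\end{proof}

\subsection{Optimality and filamentation}
\begin{proof}[Proof of Proposition \ref{prop:opt}]
The boundary depends smoothly on the parameter, so $A^{m,\beta+\eta}\triangle A\subset\{d\le C\eta\}$. This gives the two bounds on $\omega_0$. By \eqref{eq:exp} and analyticity, $\partial_\beta\Omega\ne0$ on $(0,\beta_1]$ if $\beta_1$ is small. Hence $\alpha=(\Omega^{m,\beta+\eta}-\Omega)t$ satisfies $c\eta t\le|\alpha|\le C\eta t$.

The derivative of $\int\bo_\alpha\,Ep_0\,dx$ at $\alpha=0$ is $-\brk{p_0,\rho'}=-1$. So $\nrm{\bo_\alpha-\bo}_{L^1}\ge c|\alpha|$ for small $\alpha$. When $\eta t$ is small, it follows that
\[
\nrm{\omega(t)-\bo_{\Omega t}}_{L^1}\ge\nrm{\bo_\alpha-\bo}_{L^1}-\nrm{\omega_0-\bo}_{L^1}\ge c\eta t-C\eta .
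\]
The last term is absorbed once $t$ exceeds a large constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fil}]
As in \cite{CJ}, we use differential rotation. Fix $\epsilon>0$ such that the intervals $[r_i-\epsilon,r_i+\epsilon]$, $i=1,2$, are disjoint and contained in $(1,\sqrt{m/(m-1)})$. By \eqref{eq:psi0}, $\psi_0'<0$ on $[r_1-\epsilon,r_2+\epsilon]$. On the corresponding annulus, \eqref{eq:concl} and Lemma \ref{lem:el}(c) give $|v-\bar v|\le C\delta^{1/2}$ for $t\le c\delta^{-1/2}$. So $\psi$ changes by at most $C\delta^{1/2}t$ along a trajectory that stays there. Since $\psi$ is uniformly close to $\psi_0$, for small $\beta$ and $c$ every trajectory starting in $\{r_1\le|x|\le r_2\}$ changes its radius by less than $\epsilon$ up to time $c\delta^{-1/2}$.

Choose an arc of $\partial A_0$ in $\{r_1\le|x|\le r_2\}$ that joins the two circles. Its image under the flow stays outside the unit disc. By \eqref{eq:psi0}, the angular velocity of its inner endpoint exceeds that of its outer endpoint by a positive constant. The increment of the polar angle along the arc is initially at most $\mathrm{perim}(A_0)$ in absolute value. At time $t$ it is therefore at least $ct-\mathrm{perim}(A_0)$ in absolute value. Outside the unit disc, this is a lower bound for the length.
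\end{proof}

\appendix
\section{Stability of Kirchhoff ellipses}
Apart from the last assertion of Theorem \ref{thm:B}, the proofs of the two theorems used the smallness of $\beta$ only through Proposition \ref{prop:spec} and the facts $0<\Omega<\frac12$ and $\overline A\subset B_2$. For ellipses these can be checked directly.

\begin{proposition}
Theorem \ref{thm:A}, and Theorem \ref{thm:B} with $m=2$ and without its last assertion, hold for every Kirchhoff ellipse with aspect ratio in $(1,3)$.
\end{proposition}
\begin{proof}
After a dilation and a rotation, $\Phi(w)=w+\beta/w$ with $0<\beta<\frac12$, and $\Omega=(1-\beta^2)/4$. Then $\mathcal G=-\log(1-\beta/(ww'))$, so $Ke_n=(e_n+\beta^{|n|}e_{-n})/(2|n|)$ for $n\neq0$. Equation \eqref{eq:a} gives $a=\Omega$. Thus for $n\ge1$
\[
\cL\cos ns=\Big(\Omega-\frac{1+\beta^n}{2n}\Big)\cos ns,\qquad\cL\sin ns=\Big(\Omega-\frac{1-\beta^n}{2n}\Big)\sin ns .
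\]
For $n\ge3$ these eigenvalues are at least $\Omega-\frac{1+\beta^3}6=\frac{(1+\beta)^2(1-2\beta)}{12}>0$.

We have $\rho=\frac{1+\beta^2}2+\beta\cos2s$. Take $\cP=\{1,\rho,z\}$ and $p_0=-\sin(2s)/(2\pi\beta)$. Properties (i) and (ii) of Proposition \ref{prop:spec} follow from \eqref{eq:id} and the formulas above. For real $q$, the numbers $\brk{p,q}$ with $p\in\cP_0$ control all Fourier coefficients of order at most $2$. This gives (iii).
\end{proof}

\end{document}
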